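\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ran}{\mathrm{ran}\,}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\detP}{\mathrm{det}_P}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The many-body index theorem for ground state spaces, without flux interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann, Bols, De Roeck and Fraas showed that a local, charge-conserving unitary which preserves a gapped, topologically ordered ground state space of dimension $p$ transports a charge in $\bbZ/p$. We give a simpler proof of their theorem. It compares two $p\times p$ determinants and needs no interpolation in the flux, no differential equation and no locality lemma for unitaries. The only many-body result taken from the literature is the Lieb-Robinson bound. The braiding relation for flux insertion follows as a by-product.
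\end{abstract}

\maketitle

\noindent\textbf{Introduction.}
A spectral gap forces charge transport to be quantized. The Hall conductance \cite{Laughlin}, the Thouless pump \cite{Thouless} and the filling constraints of Lieb-Schultz-Mattis type \cite{LSM,Oshikawa} are instances of this principle. With interactions and in more than one dimension, rigorous arguments go back to \cite{HastingsLSM,HM}. Bachmann, Bols, De Roeck and Fraas unified them in one index theorem, first for a unique ground state \cite{BBDF} and then for a degenerate one \cite{Source,Rational}. The proofs in \cite{Source,Rational} are the shortest we know, and their scheme underlies \cite{BF,Gaussian}. Infinite-volume results \cite{KS,BST,Drouot} rest on other hypotheses, such as invertibility or a finite number of anyon types, and do not give the statement on the torus.

In this letter we prove the theorem of \cite{Source} by a more direct route, which is suggested by the non-interacting case.

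\head{Free fermions.}
Let $P$ be a Fermi projection on a torus, $U$ a local unitary commuting with it, and $Q$ the indicator of one half of the torus. The supplement of \cite{Source}, following Kitaev \cite{Kitaev}, argues as follows. Modify $Q$ near its two boundaries to get an operator $\bar Q$ that commutes with $P$. Let $N$ agree with $U^\dagger\bar QU$ at one boundary and with $\bar Q$ at the other. Then $e^{2\pi iN}$ and $e^{2\pi i\bar Q}$ have the same determinant on $\ran P$, so $\tr\, P(N-\bar Q)$, which is the transported charge, is an integer. The decay of the kernel of $P$ enters twice. It shows that $P$ commutes with $N$, and that it commutes with each boundary factor of $e^{2\pi i\bar Q}$.

A many-body ground state projector has no such kernel, and the interacting proofs of \cite{Source,Rational} proceed differently. They prove a locality lemma for unitaries, apply it to a family of twists and anti-twists depending on a flux $\phi$, and integrate a differential equation from $\phi=0$ to $2\pi$. Our observation is that this can be avoided. The first use of locality can be replaced by a one-line variance estimate. The second is not needed, because clustering factorizes the determinant whether or not the factors commute with $P$.

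\head{Interacting systems.}
Each site of the torus $(\bbZ/L\bbZ)^d$ carries a spin or finitely many fermionic modes. For fermions, an operator supported in $X$ is an even polynomial in the fields of $X$. The half-torus $\Gamma=\{0<i_1\le L/2\}$ has two boundaries $\partial_\pm$. We write $O\simeq O'$ if $\|O-O'\|=\cO(L^{-\infty})$. An operator is \emph{local at $i$} if it equals $\sum_{n\ge0}O_n$, with $O_n$ supported within distance $n$ of $i$ and $\|O_n\|=\cO(n^{-\infty})$. All estimates are uniform in $L$ and $i$.

Let $\cA_\pm$ consist of the operators whose norm is polynomially bounded in $L$ and which are $\simeq$ to an operator supported within distance $o(L)$ of $\partial_\pm$. These are $*$-algebras, and $[B_-,B_+]\simeq0$ for $B_\pm\in\cA_\pm$. The hypotheses are those of \cite{Source}.

1) The charges $q_i$ are self-adjoint, commute, have integer spectrum and are local at $i$. We set $Q=\sum_{i\in\Gamma}q_i$ and $Q_{\rm tot}=\sum_iq_i$.

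2) The Hamiltonian is $H=\sum_iH_i$, with $H_i$ self-adjoint, local at $i$ and commuting with $Q_{\rm tot}$. (If only $H$ commutes with $Q_{\rm tot}$, average the terms over conjugation by $e^{isQ_{\rm tot}}$.) Its $p$ lowest eigenvalues lie in an interval of length $\Delta$, at distance at least $\gamma$ from the others. Here $p$ and $0<\Delta<\gamma$ are fixed. The corresponding spectral projector is $P$.

3) The unitary $U$ commutes with $Q_{\rm tot}$, and $[U,P]\simeq0$. The map $O\mapsto U^\dagger OU$ enlarges supports by at most a distance $r=o(L)$, up to an error $\|O\|\,\cO(L^{-\infty})$.

4) The ground states are topologically ordered: $POP\simeq p^{-1}\tr(PO)P$ for local $O$. As in \cite{Source}, this includes the terms that make up $T_-$ below.

By 4), $PHP$ is $\simeq$ to a multiple of $P$, so the condition $\Delta<\gamma$ is no restriction. The charge moved by $U$ splits as
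\begin{equation}\label{split}
U^\dagger QU\simeq Q+T_-+T_+,\qquad e^{2\pi i(Q+T_\pm)}\simeq1,
\end{equation}
with self-adjoint $T_\pm\in\cA_\pm$. For a unit vector $\psi\in\ran P$, the index is $\Ind(P,U)=\langle\psi|T_-|\psi\rangle$.

\head{Index Theorem.}
\emph{Under 1)--3), $\tr(PT_-)$ is within $\cO(L^{-\infty})$ of an integer. Under 1)--4), $\Ind(P,U)$ is within $\cO(L^{-\infty})$ of $\bbZ/p$, for every $\psi$.}

\head{Splitting.}
The decomposition \eqref{split} belongs to the setting of \cite{Source}, and it fixes $T_-$ up to an integer. For completeness we derive it in the Supplementary Material (SM). Up to a constant, $T_-$ is a sum of terms that are as well localized as $U^\dagger q_iU-q_i$. If $U$ maps local operators to local operators, 4) is therefore needed only for local $O$. Otherwise it is needed on the scale over which $U$ spreads. This is implicit in \cite{Source} and cannot be avoided, see SM. We use 4) only through its consequence
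\begin{equation}\label{scalar}
PT_-P\simeq p^{-1}\tr(PT_-)\,P,
\end{equation}
which reduces the second claim of the theorem to the first.

\subsection{Proof of the index theorem}

We write $P^\perp=1-P$, and $\detP O$ for the determinant of $POP$ on $\ran P$. All operators below have polynomially bounded norm, so $\simeq$ is compatible with sums and products. It passes through exponentials and determinants by the elementary bounds
\begin{gather*}
\|e^{iB}-e^{iC}\|\le\|B-C\|,\\
\|e^{i(B+C)}-e^{iB}e^{iC}\|\le\|[B,C]\|
\end{gather*}
for self-adjoint $B,C$, and $|\detP V-\detP V'|\le p\|V-V'\|$ for contractions $V,V'$.

\head{Energy filter.}
The gap is used only in this step, which is standard. It gives both clustering \cite{HastingsLSM,HK,NS,Rational} and the dressed charge of \cite{BBDF}, itself based on \cite{HW}.

Fix a smooth function $\theta$ equal to $0$ on $(-\infty,\Delta]$ and to $1$ on $[\gamma,\infty)$, and let $h(\omega)=\theta(\omega)\,\theta(2\|H\|+\gamma-\omega)/\omega$. Write $h(\omega)=\int dt\,W(t)e^{i\omega t}$ and set
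\[
\cR(O)=\int dt\,W(t)\,e^{itH}Oe^{-itH}.
\]
The Lieb-Robinson bound gives $\cR(\cA_\pm)\subset\cA_\pm$; the estimate is written out in SM. In an eigenbasis of $H$, the map $\cR$ multiplies $O_{mn}$ by $h(E_m-E_n)$. This factor vanishes if $m$ is a ground state. It equals $(E_m-E_n)^{-1}$ if $m$ is excited and $n$ is a ground state. Hence, for every $O$,
\begin{equation}\label{filter}
P\,\cR(O)=0,\qquad \cR([H,O])\,P=P^\perp OP.
\end{equation}

Let $B_\pm\in\cA_\pm$. Then $\hat B_+=\cR([H,B_+])$ lies in $\cA_+$, and \eqref{filter} gives clustering:
\begin{equation}\label{cluster}
PB_-P^\perp B_+P=PB_-\hat B_+P\simeq P\hat B_+B_-P=0.
\end{equation}

Next, $[H_i,Q]\simeq0$ if $i$ is farther than $\sqrt L$ from $\partial_-\cup\partial_+$, since there $Q$ can be replaced by $Q_{\rm tot}$ or by $0$. Thus $[H,Q]=J_-+J_+$ with $J_\pm\in\cA_\pm$. Define
\[
A_\pm=-\cR(J_\pm)-\cR(J_\pm)^\dagger,\qquad \bar Q=Q+A_-+A_+ .
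\]
The $A_\pm\in\cA_\pm$ are self-adjoint and play the role of $-K_\pm$ in \cite{Source}. By \eqref{filter}, $(A_-+A_+)P=-P^\perp QP$, and
\begin{equation}\label{dressed}
[\bar Q,P]=0,\qquad PA_\pm P=0.
\end{equation}

\head{Factorization Lemma.}
\emph{Put $F(B)=e^{2\pi i(Q+B)}$. For self-adjoint $B_\pm\in\cA_\pm$, we have $F(B_\pm)\in\cA_\pm$ and}
\begin{equation}\label{product}
F(B_-+B_+)\simeq F(B_-)F(B_+).
\end{equation}
\emph{If moreover $M=Q+B_-+B_+$ satisfies $[M,P]\simeq0$, then}
\begin{equation}\label{det}
e^{2\pi i\,\tr(PM)}\simeq\detP F(B_-)\;\detP F(B_+).
\end{equation}

\emph{Proof}: Write $Q=Q_-+Q_m+Q_+$, where $Q_\pm$ collects the charges in a strip of width $o(L)$ along $\partial_\pm$, wide enough that all other charges commute with $B_\pm$ up to $\simeq$. Then $Q_-+B_-$, $Q_m$ and $Q_++B_+$ commute up to $\simeq$. Since $e^{2\pi iQ_m}=1$,
\[
F(B_-+B_+)\simeq e^{2\pi i(Q_-+B_-)}\,e^{2\pi i(Q_++B_+)} .
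\]
The two factors lie in $\cA_-$ and $\cA_+$. Setting $B_+=0$ or $B_-=0$ identifies them with $F(B_-)$ and $F(B_+)$, which proves \eqref{product}. By \eqref{cluster},
\[
Pe^{2\pi iM}P\simeq PF(B_-)P\,F(B_+)P .
\]
If $[M,P]\simeq0$, the left side is $\simeq e^{2\pi iPMP}P$. Taking determinants gives \eqref{det}. \hfill$\square$

\head{Core argument.}
Let $A'_\pm=T_\pm+U^\dagger A_\pm U\in\cA_\pm$, so that $U^\dagger\bar QU\simeq Q+A'_-+A'_+$. Consider
\[
N=Q+A'_-+A_+ .
\]
We check below that
\begin{align}
[N,P]&\simeq0,\label{claimN}\\
F(A'_-)&\simeq U^\dagger F(A_-)U.\label{claimF}
\end{align}
Since $[U,P]\simeq0$, conjugation by $U$ preserves $\detP$ up to $\simeq$. Applying \eqref{det} to $N$ and to $\bar Q$, we get
\begin{align*}
e^{2\pi i\,\tr(PN)}&\simeq\detP F(A'_-)\;\detP F(A_+)\\
&\simeq\detP F(A_-)\;\detP F(A_+)\simeq e^{2\pi i\,\tr(P\bar Q)} .
\end{align*}
On the other hand, $PA_-P=0$ and $[U,P]\simeq0$ give
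\begin{equation}\label{difference}
P(N-\bar Q)P=P(T_-+U^\dagger A_-U-A_-)P\simeq PT_-P .
\end{equation}
Therefore $e^{2\pi i\,\tr(PT_-)}\simeq1$, which is the theorem.

\head{Proof of \eqref{claimN}.}
Two uncorrelated quantities whose sum does not fluctuate cannot fluctuate separately. Indeed, let $D_\pm=A'_\pm-A_\pm\in\cA_\pm$. Their sum is $\simeq U^\dagger\bar QU-\bar Q$, which commutes with $P$ up to $\simeq$. Hence $P^\perp D_-P\simeq-P^\perp D_+P$, and by \eqref{cluster},
\[
(P^\perp D_-P)^\dagger(P^\perp D_-P)\simeq-PD_-P^\perp D_+P\simeq0 .
\]
So $P^\perp D_-P\simeq0$. As $D_-$ is self-adjoint and $N=\bar Q+D_-$, the claim follows.

\head{Proof of \eqref{claimF}.}
By \eqref{split}, $U^\dagger(Q+A_-)U\simeq Q+A'_-+T_+$ and $F(T_+)\simeq1$. Exponentiating and using \eqref{product},
\[
U^\dagger F(A_-)U\simeq F(A'_-)F(T_+)\simeq F(A'_-).
\]
This completes the proof. \hfill$\square$

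\subsection{Examples}

The applications are those of \cite{Source,Rational}, and we recall two of them.

\head{Filling.}
For a translation-invariant system, take $U$ to be the unit shift in the first direction. Up to a sign, $T_-$ is the charge of one layer. Its mean value in the state $P/p$ is therefore in $\bbZ/p$ up to $\cO(L^{-\infty})$.

\head{Hall conductance.}
For $d=2$, take $U$ to be the flux insertion unitary $F(A_-)$, built from a half-torus in the second direction. That it preserves $\ran P$ is shown next. For its locality, and for the identification of the index with the Hall conductance, we refer to \cite{BBDF,Source}.

\subsection{Braiding relations}

The discussion of anyons in \cite{Source} starts from two properties of $\Phi=F(A_-)$, which are steps of the proof there. Here they come out afterwards. With $\nu=p^{-1}\tr(PT_-)$, they read
\begin{equation}\label{braid}
[\Phi,P]\simeq0,\qquad U^\dagger\Phi U\Phi^\dagger P\simeq e^{2\pi i\nu}P .
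\end{equation}
For the first, apply \eqref{det} to $\bar Q$. Both determinants have modulus at most one, so $|\detP\Phi|\simeq1$. All singular values of the contraction $P\Phi P$ on $\ran P$ are then $\simeq1$. As $\Phi$ is unitary, its off-diagonal blocks are $\simeq0$.

For the second, \eqref{scalar}, \eqref{claimN} and \eqref{difference} give $e^{2\pi iN}P\simeq e^{2\pi i\nu}e^{2\pi i\bar Q}P$. Factorize both sides by \eqref{product} and cancel the unitary $F(A_+)$. By \eqref{claimF}, what remains is $U^\dagger\Phi UP\simeq e^{2\pi i\nu}\Phi P$. Now multiply by $\Phi^\dagger$ on the right.

\subsection{Conclusions}

The index theorem follows from a single identity, \eqref{det}, which expresses the dressed charge modulo integers as a product of one determinant for each boundary. Transforming the dressing at one boundary by $U$ leaves that determinant unchanged, while it shifts the trace of the dressed charge over the ground states by $\tr(PT_-)$. This shift must then be an integer.

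\clearpage
\section{Supplementary Material}

We write out two routine locality statements, which \cite{Source} also uses: the filter preserves $\cA_\pm$, and the splitting \eqref{split} exists. We then explain the reading of hypothesis 4).

We use the usual restriction map $\bbE_S$, cf.\ \cite{BHV}. Expand an operator in generalized Pauli strings, or in even Majorana monomials, and delete the terms not supported in $S$. The result $\bbE_S(O)$ is the average of $V^\dagger OV$ over all strings or monomials $V$, even or odd, outside $S$. So $\bbE_S$ is a contraction, preserves adjoints and never enlarges a support. Also $\bbE_S\bbE_{S'}=\bbE_{S\cap S'}$ and
\begin{equation}\label{restrict}
\|O-\bbE_S(O)\|\le\max_V\|[O,V]\| .
\end{equation}

\section{Locality of the filter}

The Lieb-Robinson bound \cite{HK,NS,NSY} says the following. Let $G=\sum_XG_X$, with $G_X$ self-adjoint and supported in $X$, and suppose that for some $\mu>0$
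\[
\sup_i\sum_{X\ni i}\|G_X\|\,(1+\mathrm{diam}X)^{d+1}e^{\mu\,\mathrm{diam}X}\le s .
\]
If $O$ is supported in $Y$, and $V$, even or odd, acts on sites at distance at least $R>0$ from $Y$, then
\[
\|[e^{itG}Oe^{-itG},V]\|\le CL^{2d}\,\|O\|\,\|V\|\,e^{C|t|-\mu R},
\]
where $C$ depends only on $s$ and $d$.

Each derivative of $h$ is bounded uniformly in $L$, and the support of $h$ has length $\cO(L^d)$. Integration by parts gives $|W(t)|\le C_kL^d(1+|t|)^{-k}$ for all $k$. Hence $\cR$ has polynomially bounded norm, and the times $|t|>\ell=L^{1/4}$ contribute $\cO(L^{-\infty})$.

Let $O\in\cA_\pm$. We may assume that $O$ is supported in a strip $Y$ of width $o(L)$ along $\partial_\pm$. Obtain $G$ from $H$ by truncating each $H_i$ at distance $\ell$ from $i$. Then $G\simeq H$, so $e^{itG}\simeq e^{itH}$ for $|t|\le\ell$. The bound above applies with $\mu=1/\ell$ and $s$ independent of $L$. For $R=\ell^3$ and $|t|\le\ell$, its exponential factor is at most $e^{C\ell-\ell^2}$. By \eqref{restrict}, $\cR(O)\simeq\bbE_S(\cR(O))$, where $S$ is the $\ell^3$-neighbourhood of $Y$. Since $\ell^3=o(L)$, we have $\cR(O)\in\cA_\pm$.

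\section{The transport operators}

Up to $\simeq$, the traceless operator $\delta_i=U^\dagger q_iU-q_i$ is supported within distance $\rho=r+\sqrt L$ of $i$. The $\rho$-neighbourhoods of $\Gamma$ and $\Gamma^c$ intersect in two strips $S_\pm$ along $\partial_\pm$. By charge conservation,
\[
U^\dagger QU-Q=\sum_{i\in\Gamma}\delta_i=-\sum_{i\notin\Gamma}\delta_i ,
\]
so this operator is fixed by $\bbE_{S_-\cup S_+}$ up to $\simeq$. For large $L$, no ball of radius $\rho$ meets both strips. The first relation in \eqref{split} therefore holds with
\[
T_\pm=\sum_{i\in\Gamma}\bbE_{S_\pm}(\delta_i),
\]
and each term is as well localized as $\delta_i$. An element of $\cA_-\cap\cA_+$ is $\simeq$ to a scalar, so any other splitting differs from this one by a constant. Finally, \eqref{product} gives $F(T_-)F(T_+)\simeq e^{2\pi iU^\dagger QU}=1$. Thus $F(T_\pm)\in\cA_-\cap\cA_+$ are opposite phases up to $\simeq$, and shifting $T_\pm$ by opposite constants removes them.

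\section{The scale of topological order}

The claim about individual ground states fails if 4) is imposed at a fixed scale only, while $U$ spreads over a growing distance. Take $L$ even. Fold a toric code \cite{Toric} of size $L\times2\lfloor\sqrt L\rfloor$, made of neutral qubits, into a strip winding around the first direction. Local operators cannot distinguish its four ground states. The short logical loops $Z_x$ at $i_1=x$ commute, and they all act as the same operator $Z$ on $\ran P$. Along the strip, add a ring of qubits with charge $0$ or $1$, with fields that fill the even sites and empty the odd ones. All remaining qubits are neutral and pinned by a field.

Let $U$ swap the ring qubits $x$ and $x+1$ conditionally on $Z_x=-1$, first for all even $x$ and then for all odd $x$. This unitary has range $\cO(\sqrt L)$ and is the identity on $\ran P$. It carries one charge across $\partial_-$ if $Z=-1$, and none if $Z=1$. So $\langle\psi|T_-|\psi\rangle$ takes every value in $[0,1]$, whereas $\tr(PT_-)=2$, in agreement with the first claim of the theorem.

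\end{document}
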